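\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmsep}{Theorem \ref{sep}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inrad}{in-rad}
\DeclareMathOperator{\seprad}{sep-rad}

\numberwithin{equation}{section}

\begin{document}

\title[Random partitions and codimension-1 measure]{Random partitions and codimension-1 measure in metric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kinneberg's lower bound for the codimension-1 Hausdorff measure of a separating set in a closed, doubling, linearly locally contractible metric $n$-manifold. The walls of any $n-1$ fine partitions of the manifold have a common point on the separating set. When the partitions are chosen independently at random, the theorem follows from a union bound. The proof applies to Hausdorff content and gives an explicit constant. A different choice of partitions removes the doubling hypothesis.
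\end{abstract}

\maketitle

\section{Introduction}

If a subset of $\mathbb{R}^n$ and its complement each contain a ball of radius $r$, then the isoperimetric inequality forces their common boundary to have area at least $c_n r^{n-1}$. Volume does not appear in this statement, so one can ask for it in spaces where volume behaves badly, such as fractal spheres whose Hausdorff dimension varies from place to place. Kinneberg \cite{Kin} showed that it holds on closed manifolds under two mild conditions on the metric.

\begin{theorem}[Kinneberg] \label{isothm}
Suppose that $(M,d)$ is a $D$-doubling, $L$-linearly locally contractible, closed and connected metric $n$-manifold, $n \geq 1$. Then every Borel set $E \subset M$ satisfies
$$\cH_{n-1}(\partial E) \geq c \cdot \min(\inrad(E), \inrad(M \setminus E))^{n-1},$$
with $c = c(n,D,L) > 0$.
\end{theorem}

The aim of this paper is to prove this theorem, and the separation theorem behind it, using only first-course homology and elementary probability.

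\subsection{Definitions and results}

Let $(Z,d)$ be a metric space, and write $B(z,r)$ for its open balls. A set is $\rho$-separated if its distinct points are at distance at least $\rho$. We call $Z$ $D$-doubling if no $r/2$-separated subset of a ball of radius $r$ has more than $D$ points. We call $Z$ $L$-linearly locally contractible, where $L \geq 1$, if the inclusion $B(z,r) \hookrightarrow B(z,Lr)$ is null-homotopic for all $z \in Z$ and $0 < r \leq \diam(Z)/L$. A metric manifold is a topological manifold with a fixed metric inducing its topology.

The Hausdorff content $\cH_k^\infty(E)$ is the infimum of $\sum_j \diam(A_j)^k$ over countable covers of $E$ by non-empty sets $A_j$, each term being $1$ when $k=0$. Enlarging the $A_j$ slightly shows that open covers give the same infimum. We define Hausdorff measure $\cH_k$ by the same sums, with no normalizing factor, so that $\cH_k \geq \cH_k^\infty$.

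The in-radius $\inrad(E)$ is the supremum of the radii of balls contained in $E$, or $0$ if there are none. A closed set $S$ separates $x$ and $y$ if it meets every path between them. Its separation radius $\seprad(S)$ is the supremum of $\min(\inrad(U),\inrad(V))$ over pairs of distinct components $U,V$ of $Z \setminus S$, or $0$ if there is no such pair. When $n=1$, a lower bound in terms of one of these radii is read as $0$ if that radius vanishes.

The following is \cite[Theorem 1.2]{Kin}, with content in place of measure and with an explicit constant.

\begin{theorem} \label{sep}
Suppose that $(M,d)$ is a $D$-doubling, $L$-linearly locally contractible, closed and connected metric $n$-manifold, $n \geq 1$. Let $S \subset M$ be a closed set separating points $x$ and $y$, with $\dist(S,\{x,y\}) \geq r > 0$. Then
$$\cH_{n-1}(S) \geq \cH_{n-1}^\infty(S) \geq c \cdot r^{n-1}, \qquad c = \big(8D^2(6L)^n\big)^{1-n}.$$
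\end{theorem}

\begin{remark} \label{isormk}
If $0<r<\min(\inrad(E),\inrad(M \setminus E))$, there are balls $B(x,r) \subset E$ and $B(y,r) \subset M \setminus E$. The closed set $\partial E$ misses both balls and separates their centers. Applying Theorem \ref{sep} and letting $r$ increase gives Theorem \ref{isothm}. Taking the two balls in distinct components of $M \setminus S$ shows in the same way that $\cH_{n-1}(S) \geq c \cdot \seprad(S)^{n-1}$ for every closed $S \subset M$.
\end{remark}

As in \cite{Kin}, a bound for balls follows by slicing them into spheres. Such bounds go back to Greene and Petersen \cite{GP} for Riemannian manifolds and to Semmes \cite{Sem} in the present setting.

\begin{corollary} \label{vol}
With $M$ and $c$ as in Theorem \ref{sep}, we have $\cH_n^\infty(B(x,r)) \geq c \cdot (r/8)^n$ for all $x \in M$ and $0<r\leq \diam(M)$.
\end{corollary}

\begin{proof}
Choose $y$ with $d(x,y) \geq r/2$, and let $\{A_j\}$ cover $B(x,r)$. For $t \in [r/8,r/4]$, the sphere $S_t = \{z : d(x,z)=t\}$ separates $x$ and $y$ and is at distance at least $r/8$ from both. Hence the sum of $\diam(A_j)^{n-1}$ over the sets $A_j$ meeting $S_t$ is at least $c(r/8)^{n-1}$. Each $A_j$ meets $S_t$ only for $t$ in an interval of length $\diam(A_j)$, so integration in $t$ gives $\sum_j \diam(A_j)^n \geq c(r/8)^n$.
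\end{proof}

Let us describe the earlier arguments. Kinneberg maps $M$ to the nerve of a cover by a Lipschitz partition of unity, and pushes the image of $S$ into the $(n-2)$-skeleton by iterated Federer--Fleming projections. He then returns to $M$ using a controlled homotopy theorem from \cite{Sem}, and concludes by duality in \v{C}ech cohomology.

Basso, Marti, and Wenger \cite[Section 4]{BMW} later proved the measure bound for balls without doubling. They too factor the inclusion of a small set, up to homotopy, through a space of dimension $n-2$. The shortest route to Theorem \ref{sep} that we know of in the literature follows this scheme. It combines a separation lemma with a controlled extension theorem for finite-dimensional compacta \cite{Pet} and with the inequality between Urysohn width and Hausdorff content \cite{LLNR}. That inequality has short proofs by Papasoglu \cite{Pap} and Nabutovsky \cite{Nab}, which proceed by induction on dimension through almost minimal separating sets.

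Our proof needs no deformation theorem or width inequality, and it constructs no continuous map on $M$ or on $S$. It has two steps. First, given any $n-1$ partitions of $M$ into cells that are small compared with $r$, some point of $S$ lies on a cell boundary in all of them. Second, a random partition of this size cuts a given set $A$ with probability at most $C\diam(A)/r$, so $n-1$ independent ones all cut $A$ with probability at most $(C\diam(A)/r)^{n-1}$. For an open cover $\{A_j\}$ of $S$, the first step says that this always happens to some $A_j$. Thus
$$1 \leq \sum_j \big(C\diam(A_j)/r\big)^{n-1},$$
which is the theorem.

Both steps use known ideas. The first is a relative of Lebesgue's covering theorem. We prove it by labeling vertices, as Sperner did, and by the filling of simplices used in \cite{Gro, GP, Sem, Kin}. The second uses the standard carving of a doubling space by balls with random radii, of which Gupta, Krauthgamer, and Lee \cite{GKL} prove a sharper version. Yu and Zhu \cite{YZ} use several such carvings at once to bound Nagata dimension. The closest use of randomness that we know of is by Gutman, Pessil, and Wang \cite[Section 4]{GPW}, who randomize the spheres in Szpilrajn's comparison of dimension and measure \cite{Szp} in order to study dynamical dimension. Our contribution is to put the topology of separating sets into a form where independence replaces the induction on dimension.

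Section \ref{sectop} contains the first step and Section \ref{secpart} the second. Section \ref{secend} completes the proof of Theorem \ref{sep}. Section \ref{secdoub}, which is not needed for that theorem, shows how to drop the doubling condition.

\section{The topological lemma} \label{sectop}

An $\e$-partition of a metric space is a partition into sets of diameter at most $\e$, called cells. No regularity is required of the cells.

Homology has coefficients in $\Z_2$. Besides its basic properties, we use two textbook facts: $H_n$ is $\Z_2$ for a closed connected $n$-manifold, and it is $0$ for a non-compact connected $n$-manifold \cite[Theorem 3.26 and Proposition 3.29]{Hat}.

\begin{lemma} \label{top}
Let $(M,d)$ be an $L$-linearly locally contractible, closed and connected metric $n$-manifold, $n \geq 2$. Let $S \subset M$ be a closed set separating $x$ and $y$, with $\dist(S,\{x,y\}) \geq r>0$, and put
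$$\e = \frac{r}{2(6L)^n}.$$
If $\cP_1,\ldots,\cP_{n-1}$ are $\e$-partitions of $M$, then some point of $S$ is not an interior point of any cell of any $\cP_i$.
\end{lemma}

\begin{proof}
Suppose not. Let $X = M \setminus \{x,y\}$, and let $W$ be the set of points that are interior to some cell and at distance less than $r/2$ from $S$. Then $W$ is open and $S \subset W \subset X$. Since $M$ is path connected, $S$ is non-empty, and so $r \leq \diam(M)$.

\smallskip
\emph{Step 1: a cycle in $W$ that does not bound in $X$.} Let $U$ be the path component of $x$ in $M \setminus S$, and let $V$ be the union of the other path components. The open sets
$$U \cup W \subset M \setminus \{y\} \qquad \text{and} \qquad V \cup W \subset M \setminus \{x\}$$
cover $M$ and intersect in $W$. By naturality, the Mayer--Vietoris boundary map $H_n(M) \to H_{n-1}(X)$ of the cover $\{M \setminus \{y\}, M \setminus \{x\}\}$ factors through the map $H_{n-1}(W) \to H_{n-1}(X)$ induced by inclusion. This boundary map is injective, because $H_n(M \setminus \{y\}) = H_n(M \setminus \{x\}) = 0$. As $H_n(M) \neq 0$, some singular $(n-1)$-cycle in $W$ does not bound in $X$.

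Glue the simplices of this cycle along cancelling pairs of faces (see \cite[pp.~108--109]{Hat}) and subdivide barycentrically twice. This gives a finite simplicial complex $K$ of dimension $n-1$, a simplicial $(n-1)$-cycle $\zeta$ in $K$, and a continuous map $f \colon K \to W$ with
\begin{equation} \label{nonzero}
f_*[\zeta] \neq 0 \quad \text{in } H_{n-1}(X).
\end{equation}
The interiors of the cells cover $W$. By the Lebesgue number lemma, after further subdivision $f$ maps the closed star of each vertex $v$ into a cell $C(v)$ of one of the partitions.

\smallskip
\emph{Step 2: $\zeta$ bounds in a larger complex.} Let $R$ be the simplicial complex with the same vertices as $K$, in which a set of vertices spans a simplex when its image under $f$ has diameter at most $2\e$. It contains $K$. Order the vertices, and let $\lambda(v)$ be the first vertex that $f$ maps into $C(v)$. This exists because $f(v) \in C(v)$, and it depends only on the cell $C(v)$.

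Let $\sigma$ be a simplex of $K$. As $v$ ranges over its vertices, the cells $C(v)$ all contain $f(\sigma)$. This has two consequences. Their union has diameter at most $2\e$, so the vertices $v$ and $\lambda(v)$ together span a simplex of $R$. Also, at most one of them comes from each partition, so $\lambda$ takes at most $n-1$ values on the vertices of $\sigma$.

Hence $\lambda$ defines a simplicial map $K \to R$ that is homotopic to the inclusion along straight lines and has image in the $(n-2)$-skeleton. It follows that the $(n-1)$-cycle $\zeta$ bounds in $R$, and therefore in the $n$-skeleton $R^{(n)}$.

\smallskip
\emph{Step 3: $f$ extends to a map $R^{(n)} \to X$.} We extend $f$ over the simplices in order of increasing dimension, with values in $M$, so that
\begin{equation} \label{size}
\diam f(\tau) \leq (6L)^j \e \quad \text{for every $j$-simplex } \tau.
\end{equation}
This already holds for the simplices of $K$, which include all vertices. Let $\tau$ be any other $j$-simplex, $1 \leq j \leq n$, and put $s = (6L)^{j-1}\e$. Then $\diam f(\partial \tau) \leq 2s$. For $j=1$ this is the definition of $R$, and for $j \geq 2$ it follows from \eqref{size} because any two facets of $\tau$ meet. So $f(\partial \tau)$ lies in a ball $B(q,3s)$. Since $3Ls \leq r \leq \diam(M)$, linear local contractibility extends $f|_{\partial \tau}$ to a map $\tau \to B(q,3Ls)$, which satisfies \eqref{size}.

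The image of each simplex of $R^{(n)}$ now has diameter at most $r/2$ and contains a point of $W$. Its points are thus at distance less than $r$ from $S$, so it avoids $x$ and $y$. Hence $f$ maps $R^{(n)}$ into $X$, and Step 2 contradicts \eqref{nonzero}.
\end{proof}

\section{A partition lemma} \label{secpart}

Let $A$ be a non-empty subset of a metric space. A ball \emph{cuts} $A$ if it meets $A$ without containing it, and a partition \emph{cuts} $A$ if no cell contains $A$. The ball $B(p,t)$ cuts $A$ exactly when $d(p,a) < t \leq d(p,b)$ for some $a,b \in A$. Therefore
\begin{equation} \label{cut}
\{t > 0 : B(p,t) \text{ cuts } A\} \text{ is an interval of length at most } \diam(A).
\end{equation}

\begin{lemma} \label{random}
Let $(Z,d)$ be a compact $D$-doubling metric space and let $\e>0$. There is a random $\e$-partition of $Z$ such that each non-empty $A \subset Z$ lies in a single cell, except on an event of probability at most $4D^2 \diam(A)/\e$.
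\end{lemma}

\begin{proof}
Put $\rho = \e/4$, and let $\{p_1,\ldots,p_N\}$ be a maximal $\rho$-separated set. Choose $t_1,\ldots,t_N$ independently and uniformly from $[\rho,2\rho]$. The balls $B_i = B(p_i,t_i)$ cover $Z$, so the non-empty sets among $B_i \setminus (B_1 \cup \cdots \cup B_{i-1})$ form an $\e$-partition. If no $B_i$ cuts $A$, then the first ball that meets $A$ contains it, and $A$ lies in the corresponding cell.

It remains to bound the probability that some $B_i$ cuts $A$. We may assume $\diam(A) \leq 2\rho$, since otherwise the claimed bound exceeds $1$. Fix $a \in A$. Only balls with $p_i \in B(a,4\rho)$ can meet $A$, and there are at most $D^2$ of these. Indeed, a maximal $2\rho$-separated subset of $B(a,4\rho)$ gives a cover of it by at most $D$ balls of radius $2\rho$, and each of them contains at most $D$ of the $p_i$. By \eqref{cut}, each $B_i$ cuts $A$ with probability at most $\diam(A)/\rho$. Summing gives the lemma.
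\end{proof}

\section{Codimension-1 content bounds} \label{secend}

We recall the main statement and deduce it from the two lemmas. By Remark \ref{isormk}, this also proves Theorem \ref{isothm}.

\begin{thmsep}
Suppose that $(M,d)$ is a $D$-doubling, $L$-linearly locally contractible, closed and connected metric $n$-manifold, $n \geq 1$. Let $S \subset M$ be a closed set separating points $x$ and $y$, with $\dist(S,\{x,y\}) \geq r > 0$. Then
$$\cH_{n-1}(S) \geq \cH_{n-1}^\infty(S) \geq c \cdot r^{n-1}, \qquad c = \big(8D^2(6L)^n\big)^{1-n}.$$
\end{thmsep}

\begin{proof}
For $n=1$ the claim is that $S$ is non-empty, which holds because $M$ is path connected. Let $n \geq 2$, let $\e = r/(2(6L)^n)$, and let $\{A_j\}$ be a countable cover of $S$ by non-empty open subsets of $M$.

Take $n-1$ independent copies of the random $\e$-partition of $M$ from Lemma \ref{random}. For every outcome, Lemma \ref{top} gives a point of $S$ that is interior to no cell. A set $A_j$ containing this point is open, so it is cut by all $n-1$ partitions. By the union bound and independence,
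$$1 \leq \sum_j \left( \frac{4D^2 \diam(A_j)}{\e} \right)^{n-1}.$$
That is, $\sum_j \diam(A_j)^{n-1} \geq c \cdot r^{n-1}$.
\end{proof}

\section{Removing the doubling condition} \label{secdoub}

Lemma \ref{top} does not use doubling, so only the choice of partitions has to change. The next lemma is a finite version of Papasoglu's minimal separator argument \cite{Pap}, with the linear dependence on dimension found by Nabutovsky \cite{Nab}. Because the cover is fixed at the outset, exact minimizers exist and the non-additivity of content does not arise.

\begin{lemma} \label{minimal}
Let $k \geq 1$ be an integer, and let $\cA$ be a finite family of non-empty subsets of a metric space $Z$ with $\sum_{A \in \cA} \diam(A)^k < 1$. Then there are $4k$-partitions $\cP_1,\ldots,\cP_k$ of $Z$ such that no member of $\cA$ is cut by all of them.
\end{lemma}

\begin{proof}
Put $\cA_0 = \cA$. For $i=1,\ldots,k$ in turn, choose a $4k$-partition $\cP_i$ that minimizes
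$$\sum_{A \in \cA_i} \diam(A)^{k-i}, \qquad \text{where } \cA_i = \{A \in \cA_{i-1} : \cP_i \text{ cuts } A\}.$$
A minimizer exists, since the partition into points is admissible and the sum takes finitely many values. We must show that $\cA_k$ is empty. If it is not, fix a point $p$ in one of its members, and for $0 \leq i \leq k$ set
$$\cB_i = \{A \in \cA_i : \dist(p,A) \leq 2(k-i)\}, \qquad m_i = \sum_{A \in \cB_i} \diam(A)^{k-i}.$$
Then $m_0 < 1 \leq m_k$. We reach a contradiction by showing that $m_i \leq m_{i-1}$ for $1 \leq i \leq k$.

Let $2(k-i)+1 \leq t \leq 2(k-i)+2$. Remove $B(p,t)$ from every cell of $\cP_i$ and add it as a new cell. The result is a $4k$-partition, as $t \leq 2k$. It cuts no member of $\cB_i$, because these have diameter less than $1$ and so lie in $B(p,t)$. If it cuts a set $A \in \cA_{i-1} \setminus \cA_i$, then $B(p,t)$ cuts $A$, and in particular $A \in \cB_{i-1}$. Minimality of $\cP_i$ therefore gives
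$$m_i \leq \sum_{\substack{A \in \cB_{i-1} \\ B(p,t) \text{ cuts } A}} \diam(A)^{k-i}.$$
Integrating over the unit interval of values of $t$ and using \eqref{cut}, we get $m_i \leq m_{i-1}$.
\end{proof}

\begin{theorem} \label{nodoub}
Theorems \ref{isothm} and \ref{sep} and Corollary \ref{vol} hold without the doubling hypothesis, with $c = (8n(6L)^n)^{1-n}$.
\end{theorem}

\begin{proof}
It suffices to treat Theorem \ref{sep} with $k = n-1 \geq 1$. Rescale the metric so that $\e = r/(2(6L)^n)$ equals $4k$. If $\cH_k^\infty(S) < 1$, then the compact set $S$ has a finite open cover satisfying the hypothesis of Lemma \ref{minimal}. Every point of $S$ is then interior to a cell of one of the resulting $k$ partitions, contrary to Lemma \ref{top}. Hence $\cH_k^\infty(S) \geq 1 = (\e/(4k))^k \geq c \cdot r^k$.
\end{proof}

In particular, this recovers the bound for balls in \cite[Theorem 4.1]{BMW}.

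\begin{thebibliography}{99}

\bibitem{BMW} G. Basso, D. Marti, and S. Wenger, \emph{Geometric and analytic structures on metric spaces homeomorphic to a manifold}, arXiv:2303.13490.

\bibitem{GP} R. E. Greene and P. Petersen, \emph{Little topology, big volume}, Duke Math. J. \textbf{67} (1992), 273--290.

\bibitem{Gro} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{GKL} A. Gupta, R. Krauthgamer, and J. R. Lee, \emph{Bounded geometries, fractals, and low-distortion embeddings}, Proc. 44th IEEE Symposium on Foundations of Computer Science (2003), 534--543.

\bibitem{GPW} Y. Gutman, G. Pessil, and X. Wang, \emph{Double variational principle for dynamical dimension}, arXiv:2612.03908.

\bibitem{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Kin} K. Kinneberg, \emph{Lower bounds for codimension-1 measure in metric manifolds}, Rev. Mat. Iberoam. \textbf{34} (2018), 1103--1118; arXiv:1602.06440.

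\bibitem{LLNR} Y. Liokumovich, B. Lishak, A. Nabutovsky, and R. Rotman, \emph{Filling metric spaces}, Duke Math. J. \textbf{171} (2022); arXiv:1905.06522.

\bibitem{Nab} A. Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, Geom. Topol. \textbf{26} (2022); arXiv:1909.12225.

\bibitem{Pap} P. Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. \textbf{30} (2020), 574--587.

\bibitem{Pet} P. Petersen, \emph{Gromov--Hausdorff convergence of metric spaces}, Proc. Sympos. Pure Math. \textbf{54}, Part 3, Amer. Math. Soc., 1993, 489--504.

\bibitem{Sem} S. Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

\bibitem{Szp} E. Szpilrajn, \emph{La dimension et la mesure}, Fund. Math. \textbf{28} (1937), 81--89.

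\bibitem{YZ} J. Yu and X. Zhu, \emph{Asymptotic-type dimension bounds through combinatorial approaches}, arXiv:2411.16660.

\end{thebibliography}

\end{document}
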